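\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\spinc}{\operatorname{Spin}^c}

\title[The $L^2$-torsion function detects the Thurston norm]
{A short proof that the $L^2$-torsion function detects the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
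\keywords{$L^2$-torsion, Fuglede--Kadison determinant, convexity, Thurston norm}
\subjclass[2020]{57K31, 57Q10, 22D25}

\begin{document}

\begin{abstract}
Friedl and L\"uck bounded the twisted $L^2$-torsion function of a $3$-manifold
from both sides in terms of the Thurston norm, and so computed its degree. Liu
computed the degree independently. We deduce both bounds from the Virtual
Fibering Theorem by a single convexity argument, which needs no approximation of
$L^2$-invariants. The bounds are obtained for real cohomology classes, for
coefficient groups which need not be residually finite, and with an error
constant which depends only on the manifold.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The degree of the Alexander polynomial of a knot is at most twice the genus, with
equality for fibered knots but not in general. Replacing Reidemeister torsion by
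$L^2$-torsion leads to an invariant for which the corresponding estimate is
always sharp. It was introduced for knots by Li and Zhang~\cite{LZ} and for
$3$-manifolds by Dubois, Friedl and L\"uck~\cite{DFL}.

Call a $3$-manifold $M$ \emph{admissible} if it is irreducible, $\pi_1(M)$ is
infinite, and $M$ is not a solid torus. For $\phi\in H^1(M;\IR)$ the invariant in
question is a function $\overline{\rho}^{(2)}(M;\phi)\colon(0,\infty)\to\IR$,
well-defined up to adding a multiple of $\ln t$. In terms of a representative
$\rho$, its \emph{degree} is
\[
\deg\bigl(\overline{\rho}^{(2)}(M;\phi)\bigr)
=\limsup_{t\to\infty}\frac{\rho(t)}{\ln t}-\liminf_{t\to0}\frac{\rho(t)}{\ln t}.
\]
We give a short proof of the following relation with the Thurston norm $x_M$. It
is due to Friedl and L\"uck~\cite[Theorem~0.1]{FL} for rational classes and,
independently, to Liu~\cite[Theorem~1.2]{Liu} for real classes.

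\begin{theorem}\label{the:degree}
If $M$ is an admissible $3$-manifold and $\phi\in H^1(M;\IR)$, then
\[
\deg\bigl(\overline{\rho}^{(2)}(M;\phi)\bigr)=-x_M(\phi).
\]
\end{theorem}

The main theorem of Friedl and L\"uck~\cite[Theorem~5.1]{FL} is finer. It treats
a whole family of coverings of $M$ and determines the torsion function at every
$t$ up to a bounded error. We prove it as Theorem~\ref{the:main}, with three
improvements: the coefficient group need not be residually finite, $\phi$ may be
real, and the error bound is independent of $\phi$.

Here is the argument. Regard the torsion as a function $\rho$ on the vector space
$H^1(M;\IR)$, and put $\sigma(\xi)=-\rho(\xi)-\rho(-\xi)$. Along the ray through
a fibered class, $\sigma-x_M$ is convex and tends to $0$. So it is
non-increasing, and
\[
0\le\sigma-x_M\le\sigma(0)
\]
on that ray. These are the two required bounds. They do not depend on the ray,
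so they extend by continuity to limits of fibered classes. By the Virtual
Fibering Theorem every class becomes such a limit in a finite covering, unless
$M$ is a closed graph manifold. Convexity, continuity and the existence of the
torsion all come from computing one Laplacian (Lemma~\ref{lem:convex}).

Both earlier proofs also rest on the Virtual Fibering Theorem, but they reach the
coefficient group through a tower of virtually abelian quotients.
In~\cite{FL} the existence of the torsion and the upper bound use L\"uck's
theorems on determinant class and twisted approximation~\cite{LuTwist}; the upper
bound also uses the entropy estimate of~\cite{DFL} and Boyd's continuity theorem
for Mahler measures. The lower bound is a separate argument with a chain complex
adapted to a norm-minimizing surface. Liu~\cite{Liu} proves a convexity theorem
by approximation from Mahler measures, then shows that the degree is Lipschitz
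continuous, and then applies a criterion for monomial asymptotics along the
tower. We use none of these results. Besides the Virtual Fibering Theorem we quote
only textbook material, classical properties of the Thurston norm, and Poincar\'e
duality for torsion.

The ideas have the following sources. Convexity was brought into the subject by
Liu~\cite[Theorem~5.1]{Liu}, for finitely generated residually finite groups.
Building on his theorem, Duan obtained convexity in several variables and
continuity in the cohomology class~\cite[Section~5]{Duan1}, used it on fibered
coverings to prove positivity of twisted torsions~\cite[Section~4]{Duan1}, and
derived monotonicity of a determinant from convexity~\cite[Section~3]{Duan2}. Our
direct proof of convexity is the computation behind Brown's theorem that the
logarithm of the Fuglede--Kadison determinant is subharmonic~\cite{Brown}, see
also~\cite{HS}, combined with the idea of Hadamard's three circles theorem.
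Computing the torsion of a fibered manifold from its monodromy is standard,
see~\cite{KM} and~\cite[Section~8]{DFL}. The contribution of this note is to show
that these two computations suffice for the whole theorem. Both are carried out
below.

\subsection*{Conventions and notations}
All $3$-manifolds are compact, connected and oriented, and their boundary is a
possibly empty union of tori. Groups are countable. Matrices act from the right
on row vectors. We write $H_1(\pi)_f$ for $H_1(\pi;\IZ)$ modulo torsion. As
in~\cite{FL}, a homomorphism $\mu\colon\pi\to G$ is called
\emph{$(H_1)_f$-factorizing} if $\pi\to H_1(\pi)_f$ factors through it. In that
case so does every homomorphism $\pi\to\IR$.

\section{Review of determinants, $L^2$-torsion and the Thurston norm}

\subsection{The Fuglede--Kadison determinant}
The von Neumann trace of a bounded $G$-equivariant operator $T$ on $L^2(G)^n$ is
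$\tr T=\sum_j\langle T\delta_j,\delta_j\rangle$, where $\delta_j$ is the unit
element of $G$ in the $j$-th summand. Define the decreasing limit
\begin{equation}\label{eq:L}
L(T)=\lim_{\eps\searrow0}\tfrac12\tr\ln(T^*T+\eps)\in[-\infty,\infty).
\end{equation}
By monotone convergence, $L(T)$ is finite exactly when $T$ is a weak isomorphism
of determinant class, and then $L(T)=\ln\det_{\caln(G)}(T)$. We use the following
facts, see~\cite[Theorem~3.14 and~(3.23)]{LuBook}.
\begin{itemize}
\item[(L1)] $L(ST)=L(S)+L(T)$ and $L(\lambda I)=n\ln|\lambda|$. Moreover $L$
vanishes on unitary operators and on elementary matrices.
\item[(L2)] $L(T)\le n\ln\|T\|$, and $L(T)\ge-n\ln\|T^{-1}\|$ for invertible $T$.
In particular $L(T)\to0$ as $T\to I$ in norm.
\item[(L3)] $L(1-e^rg)=\max\{0,r\}$ for $r\in\IR$ and $g\in G$ of infinite order.
\end{itemize}

\subsection{The twisted $L^2$-torsion}
Fix a homomorphism $\mu\colon\pi\to G$. Given $\xi\in\Hom(\pi,\IC)$ and a matrix
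$A$ over $\IZ\pi$, apply the ring homomorphism
\[
\IZ\pi\to\IC G,\qquad g\mapsto e^{\xi(g)}\mu(g)
\]
to the entries of $A$. We denote by $A_\xi$ the resulting operator between sums
of copies of $L^2(G)$.

Let $C$ be a finite based free $\IZ\pi$-chain complex with differentials $d_p$,
and let $\xi$ be real. If the Hilbert chain complex with differentials
$(d_p)_\xi$ is weakly acyclic and of determinant class, we say that
$\rho_C(\xi)$ \emph{is defined}, and put
\[
\rho_C(\xi)=-\sum_p(-1)^p\ln{\det}_{\caln(G)}\bigl((d_p)_\xi\bigr).
\]
For example, if $C$ consists of one square matrix $A$ mapping degree $p+1$ to
degree $p$, then $\rho_C(\xi)=(-1)^pL(A_\xi)$ whenever this is finite. The
following rules are part of~\cite[Theorem~3.35]{LuBook}.
\begin{itemize}
\item \emph{Sum formula.} If the torsion is defined for two terms of a based
exact sequence $0\to C'\to C\to C''\to0$, then it is defined for the third, and
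$\rho_C(\xi)=\rho_{C'}(\xi)+\rho_{C''}(\xi)$.
\item \emph{Rescaling.} Multiplying a basis vector of the Hilbert chain complex
by $\lambda>0$ changes the torsion by $\pm\ln\lambda$.
\item \emph{Restriction and induction.} Restricting to a subgroup of index $k$ in
$G$ multiplies the torsion by $k$. Embedding $G$ into a larger group does not
change it.
\end{itemize}
Rescaling, restriction and induction do not affect whether the torsion is
defined.

For a finite connected CW-complex $X$ with $\pi_1(X)=\pi$, a choice of lifts of
the cells makes $C=C_*(\widetilde X)$ a based complex, and we write
$\rho_X=\rho_C$. Subcomplexes and pairs in $X$ are given the coefficients
restricted from $X$. Changing a lift or performing an elementary expansion adds a
term $\pm\xi(g)$ to $\rho_X(\xi)$. So $\rho_X$ is a simple homotopy invariant up
to a linear function of $\xi$, and
\begin{equation}\label{eq:sigma}
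\sigma_X(\xi)=-\rho_X(\xi)-\rho_X(-\xi)
\end{equation}
is independent of all these choices.

\begin{lemma}[Finite coverings]\label{lem:cover}
Let $p\colon N\to M$ be a $k$-sheeted covering of $3$-manifolds and let
$\mu\colon\pi_1(M)\to G$ be a homomorphism. Let $G'\subseteq G$ be a subgroup of
index $k$ with $\mu^{-1}(G')=\pi_1(N)$, and equip $N$ with the restriction
$\pi_1(N)\to G'$ of $\mu$. If $\rho_N$ is defined everywhere, then so is
$\rho_M$, and $\sigma_N(p^*\xi)=k\cdot\sigma_M(\xi)$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_k$ represent $\pi_1(N)\backslash\pi_1(M)$. Then
$L^2(G)=\bigoplus_jL^2(G')\mu(g_j)$. If $c$ runs through lifts of the cells of
$M$, then the $g_jc$ are lifts of the cells of $N$. The natural chain map
\[
L^2(G')\otimes_{\IZ\pi_1(N)}C_*(\widetilde M)\to
L^2(G)\otimes_{\IZ\pi_1(M)}C_*(\widetilde M)
\]
of the $\xi$-twisted complexes sends $v\otimes g_jc$ to
$e^{\xi(g_j)}v\mu(g_j)\otimes c$. It is therefore an isometric $G'$-isomorphism
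up to rescaling by the factors $e^{\xi(g_j)}$. Hence $\rho_M(\xi)$ is defined and
$\rho_N(p^*\xi)-k\rho_M(\xi)$ is linear in $\xi$.
\end{proof}

\subsection{$\spinc$-structures and duality}
Let $M$ be admissible and let $\mu\colon\pi_1(M)\to G$ be $(H_1)_f$-factorizing.
By Turaev~\cite[Chapter~XI]{Tu}, a $\spinc$-structure $\fs$ corresponds to an
Euler structure, that is, to an equivalence class of lifts of the cells. It has a
Chern class $c_1(\fs)\in H_1(M;\IZ)$. Using these lifts, the
\emph{$\phi$-twisted $L^2$-torsion function} of~\cite{FL} is
\[
\rho^{(2)}(M,\fs;\mu,\phi)(t)=\rho_M(\ln t\cdot\phi).
\]
For $\mu=\id$ it represents $\overline{\rho}^{(2)}(M;\phi)$.

Poincar\'e duality gives $\rho_M(\xi)-\rho_M(-\xi)=\xi(c_1(\fs))$ for real $\xi$
whenever the torsions are defined; see the proof of Theorem~1.1
in~\cite[Section~6]{DFLsym} and the extension to real classes which follows it.
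That proof allows any group $G$. (It needs the boundary tori to be $L^2$-acyclic,
which holds since each of them has infinite image in $H_1(M)_f$.) Thus
\begin{equation}\label{eq:duality}
\rho^{(2)}(M,\fs;\mu,\phi)(t)
=\tfrac12\phi(c_1(\fs))\ln t-\tfrac12\sigma_M(\ln t\cdot\phi).
\end{equation}

\subsection{The Thurston norm and virtual fibering}
For an integral class $\phi$, the number $x_M(\phi)$ is the minimum of
$\sum_i\max\{0,-\chi(\Sigma_i)\}$ over the properly embedded surfaces dual to
$\phi$, where the $\Sigma_i$ are the components. This extends to a seminorm on
$H^1(M;\IR)$, and the fiber of a fibration over $S^1$ attains the
minimum~\cite{Th}. For a $k$-sheeted covering $p\colon N\to M$ one
has~\cite[Corollary~6.13]{Ga}
\begin{equation}\label{eq:gabai}
x_N(p^*\xi)=k\cdot x_M(\xi).
\end{equation}

An admissible $3$-manifold is aspherical and has incompressible boundary, and its
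finite coverings are admissible. In particular, if it fibers over $S^1$, then the
fiber is neither a sphere nor a disk. A \emph{primitive fibered class} is the
class of a fibration over $S^1$ with connected fiber. A real class is
\emph{quasi-fibered} if it is a limit of positive multiples of primitive fibered
classes.

\begin{theorem}[Virtual Fibering Theorem]\label{the:vf}
An admissible $3$-manifold $M$ which is not a closed graph manifold has a finite
regular covering $p\colon N\to M$ such that $N$ fibers over $S^1$ and $p^*\xi$ is
quasi-fibered for every $\xi\in H^1(M;\IR)$.
\end{theorem}

This is the work of Agol, Liu, Przytycki and
Wise~\cite{Ag1,Ag2,LiuGraph,PW1,PW2,Wi}. For the formulation with one covering
for all classes see~\cite{FV} or~\cite[Section~10]{DFL}.

\section{Calculating the $L^2$-torsion of a fibered manifold}

The next theorem uses one fibration to compute $\sigma_N$ on all of
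$H^1(N;\IR)$.

\begin{theorem}[Torsion in terms of the monodromy]\label{the:calc}
Let $N$ be an admissible $3$-manifold with fundamental group $\pi$, let $\psi$ be
a primitive fibered class, and put $n=x_N(\psi)+2$. There are an element
$z\in\pi$ with $\psi(z)=1$ and an $n\times n$-matrix $B$ over $\IZ\pi$ such that,
for every $(H_1)_f$-factorizing $\mu\colon\pi\to G$, the function
$V(\xi)=L(I-B_\xi)$ on $H^1(N;\IR)$ has the following properties.
\begin{enumerate}
\item $V(r\psi)+V(-r\psi)-nr\to0$ as $r\to\infty$.
\item If $V$ is finite everywhere, then $\rho_N$ is defined everywhere and
\[
\sigma_N(\xi)=V(\xi)+V(-\xi)-2|\xi(z)|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the fiber and $h$ the monodromy. After an isotopy, $h$ is the
identity on a disk $\Delta$ in the interior of $\Sigma$. Put
$\Sigma_0=\Sigma\setminus\operatorname{int}\Delta$. Then
$N=N_0\cup(\Delta\times S^1)$, where $N_0$ is the mapping torus of
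$h|_{\Sigma_0}$. Choose a base point $*\in\partial\Delta$ and let $z$ be the loop
$\{*\}\times S^1$, so that $\psi(z)=1$.

The group $F=\pi_1(\Sigma_0,*)$ is free of rank $2-\chi(\Sigma)=n$. Choose a
deformation retraction $q$ of $\Sigma_0$ onto a wedge $R$ of circles
$a_1,\dots,a_n$ based at $*$. We write $f$ both for the map $q\circ h|_R$ and for
the automorphism of $F$ which it induces. Let
$J(f)=(\partial f(a_i)/\partial a_j)_{i,j}$ be the matrix of Fox derivatives, let
$J$ be its image over $\IZ\pi$, and put
\[
B=zJ.
\]

(1) The group $\Aut(F)$ is generated by the Nielsen moves $a_i\mapsto a_i^{-1}$
and $a_i\mapsto a_ia_j$ for $i\ne j$~\cite[Section~I.4]{LySch}. Their Fox
matrices are diagonal with entries in $\pm F$, respectively elementary. By the
chain rule $J(f_1\circ f_2)=f_1(J(f_2))\cdot J(f_1)$, the matrix $J(f)$ is a
product of matrices of these two kinds. So the untwisted operator $B_0$ is
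invertible, and $L(B_0)=0$ by (L1).

Since $\psi$ vanishes on $F$, we have $B_{r\psi}=e^rB_0$. From
$I-e^rB_0=-e^rB_0(I-e^{-r}B_0^{-1})$ and (L1) we get
\[
V(r\psi)+V(-r\psi)-nr=L(I-e^{-r}B_0^{-1})+L(I-e^{-r}B_0).
\]
The right side tends to $0$ by (L2).

(2) The simple homotopy type of a mapping torus is unchanged when the gluing map
is changed by a homotopy, or when a composite $f_1\circ f_2$ is replaced by
$f_2\circ f_1$ (Mather's trick, see~\cite[Chapter~14]{HR}). Since
$h|_{\Sigma_0}$ is homotopic to $h|_R\circ q$ relative to $*$, we may replace
$N_0$ by the mapping torus $X$ of $f\colon R\to R$.

The complex $X$ is obtained from the circle $Z=\{*\}\times S^1$ by attaching the
$1$-cells $a_i$ and then $2$-cells along the words $a_iz f(a_i)^{-1}z^{-1}$. The
Fox derivative of the $i$-th word with respect to $a_j$ maps to
$\delta_{ij}-zJ_{ij}$ in $\IZ\pi$. Finally, $N$ is obtained from $N_0$ by
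attaching the products of $\Delta$ with the two cells of $S^1$. So, for suitable
lifts, each of the following has a single non-zero differential:
\[
\begin{array}{lll}
Z: & 1-z & \text{from degree $1$ to degree $0$};\\
(X,Z): & I-B & \text{from degree $2$ to degree $1$};\\
(N,N_0): & 1-z & \text{from degree $3$ to degree $2$}.
\end{array}
\]
The element $\mu(z)$ has infinite order, because $\psi$ factors through $\mu$. By
(L3) and the sum formula, $\rho_N(\xi)$ is defined and equals
$2\max\{0,\xi(z)\}-V(\xi)$ up to a linear function of $\xi$. Now
apply~\eqref{eq:sigma}.
\end{proof}

\section{Convexity}

\begin{lemma}[Convexity of twisted determinants]\label{lem:convex}
Let $\pi$ be finitely generated, let $\mu\colon\pi\to G$ be
$(H_1)_f$-factorizing, and let $A$ be an $n\times n$-matrix over $\IZ\pi$. If the
function $V(\xi)=L(A_\xi)$ on $\Hom(\pi,\IR)$ is finite at one point, then it is
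finite everywhere, convex and continuous.
\end{lemma}

\begin{proof}
Fix $\xi,\eta\in\Hom(\pi,\IR)$ and $\eps>0$. For $w\in\IC$ put
\[
T=T(w)=A_{\xi+w\eta},\qquad P=T^*T+\eps,\qquad Q=TT^*+\eps,\qquad u(w)=\tr\ln P.
\]
The operator $T(w)$ is a finite sum of fixed operators multiplied by functions
$e^{w\eta(g)}$, so it is holomorphic in $w$. Let $T'$ be its derivative.

We first show that $u$ is subharmonic. It is smooth with $du=\tr(P^{-1}dP)$, as
one sees from the trace property and the local expansion
$\ln P=\ln c-\sum_{m\ge1}\frac1m(I-P/c)^m$ for a large constant $c$. We have
$\partial_wP=T^*T'$ and $\partial_{\bar w}P=(T')^*T$. Hence
$\partial_wu=\tr(P^{-1}T^*T')$ and
\[
\partial_{\bar w}\partial_wu
=\tr\bigl(P^{-1}(T')^*\,(I-TP^{-1}T^*)\,T'\bigr).
\]
From $QT=TP$ we get $I-TP^{-1}T^*=I-Q^{-1}TT^*=\eps Q^{-1}$. Therefore
\[
\partial_{\bar w}\partial_wu=\eps\tr(S^*S)\ge0,
\qquad\text{where }S=Q^{-1/2}T'P^{-1/2}.
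\]

Next we show that $u$ depends only on the real part of $w$. Write
$\eta=\eta_G\circ\mu$ with $\eta_G\in\Hom(G,\IR)$. For $y\in\IR$ let $U$ be the
unitary operator on $L^2(G)^n$ which multiplies the basis vector $g\in G$ of each
summand by $e^{iy\eta_G(g)}$. Conjugation by $U$ multiplies right translation by
$g$ by the scalar $e^{iy\eta_G(g)}$, so $T(w+iy)=UT(w)U^{-1}$. As $U$ fixes the
vectors $\delta_j$ which define the trace, $u(w+iy)=u(w)$.

It follows that $u''\ge0$ on $\IR$. So $\xi\mapsto\tr\ln(A_\xi^*A_\xi+\eps)$ is
convex along every affine line in $\Hom(\pi,\IR)$. By~\eqref{eq:L} the function
$V$, with values in $[-\infty,\infty)$, also satisfies the convexity inequality.
If $V(\xi_0)$ is finite, then $2V(\xi_0)\le V(\xi)+V(2\xi_0-\xi)$ shows that
$V(\xi)$ is finite for every $\xi$. Finally, a finite convex function on a
finite-dimensional vector space is continuous.
\end{proof}

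\section{Lower and upper bounds}

\begin{theorem}[Both bounds for quasi-fibered classes]\label{the:bounds}
Let $N$ be an admissible $3$-manifold which fibers over $S^1$. There is a
constant $C_N$ such that for every $(H_1)_f$-factorizing
$\mu\colon\pi_1(N)\to G$ the torsion $\rho_N$ is defined on all of $H^1(N;\IR)$,
and every quasi-fibered class $\xi$ satisfies
\[
0\le\sigma_N(\xi)-x_N(\xi)\le\sigma_N(0)\le C_N.
\]
\end{theorem}

\begin{proof}
Let $\psi$ be a primitive fibered class, and take $n$, $z$, $B$ and $V$ from
Theorem~\ref{the:calc}. By part~(1) of that theorem $V(r\psi)$ is finite for
large $r$. So $V$ is finite, convex and continuous by Lemma~\ref{lem:convex}. By
part~(2), $\rho_N$ is defined everywhere and $\sigma_N$ is continuous on
$H^1(N;\IR)$.

Since $\psi(z)=1$ and $x_N(\psi)=n-2$, we have for $r\ge0$
\[
\sigma_N(r\psi)-x_N(r\psi)=V(r\psi)+V(-r\psi)-nr.
\]
This is a convex function of $r$ which tends to $0$ as $r\to\infty$. It is
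non-increasing, since a convex function which increases somewhere tends to
$\infty$. Hence it takes values in $[0,\sigma_N(0)]$. This proves the first two
inequalities for the positive multiples of every primitive fibered class. By
continuity of $\sigma_N$ and $x_N$ they hold for all quasi-fibered classes.

For the last inequality fix one $\psi$. Let $b$ be the sum of the absolute values
of all coefficients of all entries of $B$, a number independent of $\mu$. Then
$\|B_0\|\le b$, and (L2) gives $\sigma_N(0)=2L(I-B_0)\le2n\ln(1+b)$. We take this
as $C_N$.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}[Main theorem]\label{the:main}
Let $M$ be an admissible $3$-manifold which is not a closed graph manifold, and
put $\pi=\pi_1(M)$. There are a virtually finitely generated free abelian group
$\Gamma$, an $(H_1)_f$-factorizing epimorphism $\alpha\colon\pi\to\Gamma$ and a
constant $D\ge0$ with the following property.

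Let $\pi\xrightarrow{\mu}G\xrightarrow{\nu}\Gamma$ be any factorization of
$\alpha$ through a countable group, let $\fs\in\spinc(M)$, and let
$\phi\in H^1(M;\IR)$. Then $\rho(t)=\rho^{(2)}(M,\fs;\mu,\phi)(t)$ is defined for
all $t>0$. For $t\le1$ it satisfies
\[
\tfrac12\bigl(\phi(c_1(\fs))+x_M(\phi)\bigr)\ln t-D
\;\le\;\rho(t)\;\le\;
\tfrac12\bigl(\phi(c_1(\fs))+x_M(\phi)\bigr)\ln t,
\]
and for $t\ge1$ it satisfies
\[
\tfrac12\bigl(\phi(c_1(\fs))-x_M(\phi)\bigr)\ln t-D
\;\le\;\rho(t)\;\le\;
\tfrac12\bigl(\phi(c_1(\fs))-x_M(\phi)\bigr)\ln t.
\]
In particular its degree is $-x_M(\phi)$.
\end{theorem}

\begin{proof}
Let $p\colon N\to M$ be the covering of Theorem~\ref{the:vf} and let $k$ be its
degree. Put $D=C_N/(2k)$. We use the same group $\Gamma$ as~\cite{DFL,FL}. The
kernel $K$ of $\pi_1(N)\to H_1(N)_f$ is characteristic in $\pi_1(N)$, hence
normal in $\pi$. Let $\alpha$ be the projection onto $\Gamma=\pi/K$. This group
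contains $\pi_1(N)/K=H_1(N)_f$ with index $k$. The map $\pi_1(N)\to H_1(M)_f$
kills $K$, so $\alpha$ is $(H_1)_f$-factorizing.

Given a factorization $\alpha=\nu\circ\mu$, put $G'=\nu^{-1}(H_1(N)_f)$. Since
$\nu$ is onto, $G'$ has index $k$ in $G$. We have $\mu^{-1}(G')=\pi_1(N)$, and
$\nu|_{G'}$ shows that the restriction $\pi_1(N)\to G'$ of $\mu$ is
$(H_1)_f$-factorizing. Apply Theorem~\ref{the:bounds} to this restriction and to
the quasi-fibered classes $p^*\xi$, and divide by $k$. By Lemma~\ref{lem:cover}
and~\eqref{eq:gabai}, $\rho_M$ is defined everywhere, $\sigma_M(0)\le2D$, and
\begin{equation}\label{eq:final}
0\le\sigma_M(\xi)-x_M(\xi)\le\sigma_M(0)\qquad\text{for all }\xi\in H^1(M;\IR).
\end{equation}
Take $\xi=\ln t\cdot\phi$, so that $x_M(\xi)=|\ln t|\cdot x_M(\phi)$.
Inserting~\eqref{eq:final} into~\eqref{eq:duality} gives the asserted
inequalities. They show that $\rho(t)/\ln t$ tends to
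$\frac12(\phi(c_1(\fs))-x_M(\phi))$ as $t\to\infty$ and to
$\frac12(\phi(c_1(\fs))+x_M(\phi))$ as $t\to0$. So the degree is $-x_M(\phi)$.
\end{proof}

\begin{remark}[The best constant]
For a fixed $\mu$, inequality~\eqref{eq:final} shows that one can take
$D=-\rho(1)$. Evaluating at $t=1$ shows that no smaller constant works. For
$\mu=\id$ this number is $\operatorname{vol}(M)/6\pi$
by~\cite[Theorem~0.7]{LS}, where $\operatorname{vol}(M)$ is the total volume of
the hyperbolic pieces. This agrees with Liu's bounds on the leading
coefficient~\cite[Theorem~1.2]{Liu}.
\end{remark}

It remains to deduce Theorem~\ref{the:degree}, which includes closed graph
manifolds. Their torsion function was computed in~\cite[Section~8]{DFL}, but this
case also follows from the above by cutting along a torus.

\begin{proof}[Proof of Theorem~\ref{the:degree}]
Take $\mu=\id$. By the last lines of the preceding proof, it suffices to show
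that $\rho_M$ is defined everywhere and that~\eqref{eq:final} holds. If $M$ is
not a closed graph manifold, this is the case $\nu=\alpha$ of that proof.

Let $M$ be a closed graph manifold. Either it has a JSJ-torus, or it is an
aspherical Seifert manifold and hence finitely covered by a circle bundle over an
orientable surface of positive genus. By Lemma~\ref{lem:cover}
and~\eqref{eq:gabai} we may pass to a finite covering, so we may assume that $M$
contains an embedded incompressible torus $Y$. Let $M'$ be the complement of an
open product neighborhood of $Y$. Its components $M_i$ are admissible,
$\pi_1$-injective and not closed. So their torsions are defined and
satisfy~\eqref{eq:final}. By the induction rule these torsions are unchanged if
we take coefficients in $\pi_1(M)$.

The chain complex of $(M,M')$ is that of $Y$, shifted by one. The latter is an
extension of two copies of the chain complex of an essential circle in $Y$, lying
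in adjacent degrees. By (L3) their torsions are defined, and they cancel. The sum
formula now shows that $\rho_M$ is defined everywhere and that
$\sigma_M(\xi)=\sum_i\sigma_{M_i}(\xi|_{M_i})$. The Thurston norm is also
additive under cutting along incompressible tori, that is,
$x_M(\xi)=\sum_ix_{M_i}(\xi|_{M_i})$; see~\cite[Proposition~3.5]{EN}
or~\cite[Proposition~11.2]{La} for integral classes, and extend by homogeneity
and continuity. Adding the inequalities~\eqref{eq:final} for the $M_i$ gives them
for $M$.
\end{proof}

\end{document}
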